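# The Itô formula for Hermite processes of every order, with optimal Sobolev regularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a Hermite process of order $q\ge1$ and Hurst index $H\in(1/2,1)$. We decompose the forward integral $\int F(X)\,d^-X$ explicitly into Skorokhod integrals and trace terms. Such a decomposition was previously known for $q\le2$. We prove it in $L^2(\Omega)$ whenever $F$ has $q-\frac1{2H}$ Sobolev derivatives, with polynomial growth allowed. We also prove that this local regularity is necessary for $F(X)$ to be Skorokhod integrable. In contrast, the forward integral requires no derivatives of $F$.

## 1. Introduction

### 1.1 Setting

Fix an integer $q\ge1$ and $H\in(1/2,1)$. Put
$$\alpha=\frac{2(1-H)}q,\qquad \beta=\frac{1-\alpha}2,\qquad H_k=1-\frac{k\alpha}2,\qquad c=\sqrt{\frac{H(2H-1)}{q!}}.$$
Thus $q\alpha<1$ and $H_q=H$. We work on the Wiener space of a two-sided Brownian motion $B$, with $\mathfrak H=L^2(\mathbb R)$. We write $I_k$ for multiple integrals, $D$ for the Malliavin derivative, and $\delta^k$ for the $L^2$-adjoint of $D^k$.

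Let $\phi_s(x)=b_0(s-x)_+^{\beta-1}$, where $b_0>0$ is chosen so that $\int\phi_s\phi_t=|s-t|^{-\alpha}$. For $0\le k\le q$ set
$$K_kw=\int w(s)\phi_s^{\otimes k}\,ds,\qquad Z_k(w)=I_k(K_kw).$$
The Hardy–Littlewood–Sobolev inequality gives
$$\|K_kw\|^2=\iint w(s)w(t)|s-t|^{-k\alpha}\,ds\,dt\le C\|w\|^2_{L^{1/H_k}}.\tag{1.1}$$

Put $Z^k_t=Z_k(1_{[0,t]})$, where $1_{[0,t]}$ means $-1_{[t,0]}$ if $t<0$. Then $Z^0_t=t$. For $k\ge1$, $Z^k$ is a multiple of the Hermite process of order $k$ and index $H_k$. The standard Hermite process of order $q$ is
$$X=cZ^q.$$
It is fractional Brownian motion for $q=1$ and the Rosenblatt process for $q=2$.

Fix $0\le a<b$. A process $v\in L^{1/H_k}([a,b];L^2(\Omega))$ is *Skorokhod integrable* with respect to $Z^k$ if $K_k(1_{[a,b]}v)\in\operatorname{Dom}\delta^k$. In that case
$$\int_a^bv_s\,\delta Z^k_s:=\delta^k\big(K_k(1_{[a,b]}v)\big)\in L^2(\Omega).$$
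For $k=0$ this is the Lebesgue integral. For $k=1,2$ it is, up to normalization, the integral used in [1, 4].

The *forward integral* $\int_a^bF(X_s)\,d^-X_s$ is the limit, as $\varepsilon\downarrow0$, of
$$\mathcal I_\varepsilon(F)=\int_a^bF(X_s)\frac{X_{(s+\varepsilon)\wedge b}-X_s}{\varepsilon}\,ds.$$

### 1.2 Previous results

For $q=2$, Tudor [3] obtained an Itô formula assuming that certain trace terms exist, and Arras [2] obtained a white noise formula for analytic functions. Arras [1, Theorem 3] then proved the decomposition of the forward integral, and the Itô formula for $f(X)$, in $L^2(\Omega)$ for $C^\infty$ functions of polynomial growth.

Čoupek, Duncan and Pasik-Duncan [4] reduced the assumption to $f\in C^3$ and treated processes with a second-order fractional differential. They conjectured an analogous formula for order $q$, involving Hermite processes of orders up to $q$ and derivatives up to order $q+1$.

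The Skorokhod integral for general $q$ was studied by Čoupek, Kříž and Svoboda [5]. Lechiheb [6, Introduction] describes that work and notes in 2026 that for $q\ge3$ no relation between this integral and a pathwise integral is known.

For $q=1$ there is a Tanaka formula [7], and Riemann sums converge for bounded measurable integrands (see [9]). Pathwise integrals of $F(X)$ with $F$ locally of bounded variation are treated in [8] for a class of Hölder processes.

### 1.3 New results

Write $\langle x\rangle=(1+x^2)^{1/2}$. Let $W^r$ be the Sobolev space on $\mathbb R$ with norm $\|\langle\cdot\rangle^r\hat g\|_{L^2}$. For an integer $M\ge0$ put $P(x)=(1+x^2)^M$ and
$$W^r_M=P\cdot W^r,\qquad \|g\|_{W^r_M}=\|g/P\|_{W^r},\qquad W^r_{\rm pol}=\bigcup_MW^r_M.$$
The Schwartz space $\mathcal S$ is dense in $W_M^r$, and differentiation maps $W^r_M$ continuously into $W^{r-1}_M$. The space $W^0_{\rm pol}$ contains every measurable function of polynomial growth.

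For $1\le j\le q$ define
$$Y^{(j)}_s=\frac{c\,q!}{(q-j)!}\,Z_{q-j}\big(1_{[0,s]}(s-\cdot)^{-j\alpha}\big),\qquad Y_s=Y_s^{(1)}.$$
Let $V^{k,m}_s$ be the partial Bell polynomials in these variables:
$$\sum_{k\ge m}V_s^{k,m}\frac{z^k}{k!}=\frac1{m!}\Big(\sum_{j=1}^qY_s^{(j)}\frac{z^j}{j!}\Big)^m.$$
In particular $V^{k,k}=Y^k$, and $V^{k,0}=0$ for $k\ge1$.

**Theorem 1.** *Let $\sigma=q-\frac1{2H}$. Let $F\in W^0_{\rm pol}$, and let $f$ be a primitive of $F$.*

**(A)** *$\mathcal I_\varepsilon(F)\to f(X_b)-f(X_a)$ in $L^2(\Omega)$.*

**(B)** *If $F\in W^\sigma_M$, then*
$$f(X_b)-f(X_a)=\int_a^bF(X_s)\,d^-X_s=c\sum_{k=0}^q\binom qk\sum_{m=0}^k\int_a^bF^{(m)}(X_s)V_s^{k,m}\,\delta Z_s^{q-k}.\tag{1.2}$$
*Every term has $L^2(\Omega)$-norm at most $C\|F\|_{W^\sigma_M}$. The terms with $m<q$ are Skorokhod or Lebesgue integrals as defined above. In the remaining term $\int_a^bF^{(q)}(X_s)Y_s^q\,ds$, the derivative $F^{(q)}$ may be a distribution. This term is defined by continuous extension from $F\in\mathcal S$, and it is the Lebesgue integral when $F^{(q)}\in W^0_{\rm pol}$.*

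**(C)** *Conversely, if $F(X)$ is Skorokhod integrable with respect to $Z^q$ on $[a,b]$, then $F\in W^\sigma_{\rm loc}(\mathbb R)$.*

For $q=2$, the right side of (1.2) is
$$c\int_a^b F(X_s)\,\delta Z^2_s+2c\int_a^b F'(X_s)Y_s\,\delta Z_s^1+H\int_a^b s^{2H-1}F'(X_s)\,ds+c\int_a^b F''(X_s)Y_s^2\,ds.$$
Splitting $Y_s^2$ into its mean and its second-chaos part gives the formula of [1]. So even for the Rosenblatt process, Theorem 1 lowers the three derivatives of $f$ required in [4] to $3-\frac1{2H}\in(2,\frac52)$ Sobolev derivatives, and shows that this is optimal.

**Corollary 2.** *Let $\ell\in\mathbb R$. Skorokhod integrability here refers to $Z^q$.*

1. *For compactly supported $F\in L^2(\mathbb R)$, the process $F(X)$ is Skorokhod integrable if and only if $F\in W^{q-1/(2H)}$.*
2. *For $f(x)=(x-\ell)_+^\gamma$ with $\gamma>\frac12$, the process $f'(X)$ is Skorokhod integrable if and only if $\gamma>q+\frac12-\frac1{2H}$. In that case (1.2) holds.*
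3. *For $q\ge2$, the process $\operatorname{sgn}(X-\ell)$ is forward integrable but not Skorokhod integrable.*

This follows from Theorem 1, because $(x-\ell)_+^{\gamma-1}\in W^r_{\rm loc}$ exactly when $r<\gamma-\frac12$.

Thus for $q\ge2$ there is no Tanaka formula for $|X-\ell|$ with an $L^2$ Skorokhod integral. Its replacement is (1.2) for $f(x)=(x-\ell)_+^q$, whose last term is a local time at $\ell$ weighted by $Y^q$.

We also prove the formula predicted in [4] for processes with a fractional differential of order $q$ and smooth coefficients. Regular processes and the derivation $\nabla_s$ are defined in Section 2.

**Theorem 3.** *Let $v^0,\dots,v^q$ be regular processes, let $x_0\in\mathbb R$, and put $x_t=x_0+\sum_{k=0}^q\int_0^tv^k_s\,\delta Z^k_s$. If $f\in C^{q+1}$ and $f^{(q+1)}$ has polynomial growth, then*
$$f(x_b)-f(x_a)=\sum_{k=0}^q\sum_{j=0}^k\binom kj\int_a^bv_s^k\,\nabla_s^j[f'(x_s)]\,\delta Z_s^{k-j},$$
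*where $\nabla_s^j[f'(x_s)]$ is expanded by the chain rule.*

The optimality statement concerns $f(X)$ only. We have not tried to minimize the assumptions on the coefficients in Theorem 3, or the growth conditions at infinity.

**Sources of the method.** Section 2 follows the regularization strategy of [1, 4]. Section 3 uses the determinant factorization of Loosveldt, Nachit, Nourdin and Tudor [10]. The negative moments needed there were proved in [11] for $q=2$ and by Moldavskaya [12] for all $q$; we include a short proof. The Fourier approach to occupation integrals goes back to Berman [16], and their extension to distributions is in the spirit of Bouleau and Yor [17]. For (C), we show that the covariance of the Skorokhod integral with a suitable occupation integral is governed by an elliptic pseudodifferential operator.

## 2. Calculus for regular processes

We use the Malliavin–Sobolev norms $\|\cdot\|_{n,p}$, the space $\mathbb D^\infty$, and the following standard facts [14, Chapter 1].

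- Products, and composition with smooth functions whose derivatives have polynomial growth, are continuous operations on $\mathbb D^\infty$ and preserve bounded sets.
- On a finite sum of chaoses, all the norms $\|\cdot\|_{n,p}$ with $p\geq 2$ are equivalent.
- The operator $\delta^k:\mathbb D^{n+k,p}(\mathfrak H^{\otimes k})\to\mathbb D^{n,p}$ is continuous.

The last fact, (1.1) and Minkowski's inequality give, for $p\ge2$,
$$\Big\|\int v_s\,\delta Z^k_s\Big\|_{n,p}\le C\Big(\int\|v_s\|_{n+k,p}^{1/H_k}\,ds\Big)^{H_k}.\tag{2.1}$$

Let $J$ be a bounded interval, and let $\theta_i\ge0$ satisfy $\theta=\sum\theta_i<H_k$. Hölder's inequality gives, uniformly in the points $u_i$,
$$\Big\|1_J\prod_i|u_i-\cdot|^{-\theta_i}\Big\|_{L^{1/H_k}}\le C|J|^{H_k-\theta}.\tag{2.2}$$
By continuity of translations, the function inside the norm depends continuously, in $L^{1/H_k}$, on the $u_i$ and on the endpoints of $J$. Since $q\alpha<1$, we have $j\alpha<H_{k-j}$ whenever $j\le k\le q$. In particular $Y^{(j)}$ is well defined.

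**Definition.** A variable $G\in\mathbb D^\infty$ is *regular* if for every $n$ there is a continuous map $\mathbb R^n\ni\mathbf u\mapsto\nabla_{\mathbf u}G\in\mathbb D^\infty$ such that
$$D_{K_1\psi_1}\cdots D_{K_1\psi_n}G=\int\psi_1(u_1)\cdots\psi_n(u_n)\,\nabla_{\mathbf u}G\,d\mathbf u$$
for all bounded, compactly supported $\psi_i$. Here $D_hG=\langle DG,h\rangle$. A process $v$ is *regular* if each $v_s$ is regular and $(s,\mathbf u)\mapsto\nabla_{\mathbf u}v_s$ is continuous for each $n\ge0$.

Put $\phi_u^\eta=\eta^{-1}K_11_{[u,u+\eta]}\in\mathfrak H$. Then, locally uniformly in $\mathbf u$,
$$\nabla_{\mathbf u}G=\lim_{\eta\downarrow0}D_{\phi^\eta_{u_1}}\cdots D_{\phi^\eta_{u_n}}G\quad\text{in }\mathbb D^\infty.\tag{2.3}$$
It follows that $\nabla_{\mathbf u}=\nabla_{u_1}\cdots\nabla_{u_n}$, and that the operators $\nabla_u$ commute and obey the Leibniz and chain rules. Regular processes are stable under products, under smooth functions with derivatives of polynomial growth, and under $v\mapsto(\nabla_s^jv_s)_s$.

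**Lemma 4.** *If $v$ is regular, so is $t\mapsto\int_0^tv_s\,\delta Z_s^k$.*

*Proof.* For symmetric $w$ we have $D_h\delta^k(w)=\delta^k(D_hw)+k\delta^{k-1}(w\otimes_1h)$. Also $\int\phi_sK_1\psi=\int\psi(u)|u-s|^{-\alpha}du$. Iterating these identities gives
$$\nabla_{\mathbf u}\int_0^tv_s\,\delta Z^k_s=\sum_{\substack{E\subset\{1,\dots,n\}\\|E|\le k}}\frac{k!}{(k-|E|)!}\int_0^t\prod_{i\in E}|u_i-s|^{-\alpha}\,\nabla_{\mathbf u_{E^c}}v_s\,\delta Z_s^{k-|E|}.$$
The right side is continuous in $(t,\mathbf u)$ by (2.1) and (2.2). The same bounds justify exchanging the $\mathbf u$-integral with the Skorokhod integral. ∎

In particular $X$ is regular, with
$$\nabla_{u_1}\cdots\nabla_{u_j}X_t=\frac{c\,q!}{(q-j)!}Z_{q-j}\Big(1_{[0,t]}\prod_{i=1}^j|u_i-\cdot|^{-\alpha}\Big)\tag{2.4}$$
for $j\le q$. Higher derivatives vanish. Thus $Y_s^{(j)}=\nabla_s^jX_s$, and the processes $V^{k,m}$ are regular.

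We will use the following bound, valid for $0\le\gamma<1$:
$$\eta^{-2}\int_s^{s+\eta}\!\!\int_t^{t+\eta}|u-u'|^{-\gamma}\,du'\,du\le C|t-s|^{-\gamma}.\tag{2.5}$$
If $|t-s|\ge2\eta$, it holds because $|u-u'|\ge|t-s|/2$. Otherwise the left side is at most $C\eta^{-\gamma}$.

**Lemma 5.** *Let $G$ and $v$ be regular, let $w\in L^2([a,b]\times\Omega)$, and let $\psi_1,\psi_2$ be bounded with compact support. Put $c_{k,j}=\binom kj^2(k-j)!$. Then*
$$\mathbb E\langle K_k(1_{[a,b]}w),D^kG\rangle=\int_a^b\mathbb E[w_s\nabla_s^kG]\,ds,\tag{2.6}$$
$$G\int_a^bv_s\,\delta Z_s^k=\sum_{j=0}^k\binom kj\int_a^bv_s\nabla_s^jG\,\delta Z_s^{k-j},\tag{2.7}$$
$$\mathbb E\Big(\int_a^bv_s\,\delta Z_s^k\Big)^2=\sum_{j=0}^kc_{k,j}\iint_{[a,b]^2}\frac{\mathbb E[\nabla_t^jv_s\,\nabla_s^jv_t]}{|t-s|^{(k-j)\alpha}}\,ds\,dt,\tag{2.8}$$
$$\mathbb E[G\,Z_q(\psi_1)Z_q(\psi_2)]=\sum_{j=0}^qc_{q,j}\iint\psi_1(u)\psi_2(u')\frac{\mathbb E[\nabla_u^j\nabla_{u'}^jG]}{|u-u'|^{(q-j)\alpha}}\,du\,du'.\tag{2.9}$$

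*Proof.* For $h\in\mathfrak H$ let $D_h^*=I_1(h)-D_h$, so that $\delta^k(Uh^{\otimes k})=(D_h^*)^kU$ for $U\in\mathbb D^\infty$. We have $GD_h^*U=D_h^*(GU)+UD_hG$ and $[D_g,D_h^*]=\langle g,h\rangle$. By induction,
$$G(D_h^*)^kU=\sum_j\binom kj(D_h^*)^{k-j}(UD_h^jG),\qquad D_g^k(D_h^*)^k=\sum_jc_{k,j}\langle g,h\rangle^{k-j}(D_h^*)^jD_g^j.$$
The product formula for multiple integrals and duality give
$$\mathbb E[G\,I_q(h^{\otimes q})I_q(g^{\otimes q})]=\sum_jc_{q,j}\langle g,h\rangle^{q-j}\,\mathbb E[D_h^jD_g^jG].$$

Take $h=\phi_s^\eta$ and $g=\phi_t^\eta$, and integrate in time. This proves the four identities with $\phi_s$, $\nabla_s$ and $|t-s|^{-\alpha}$ replaced by $\phi_s^\eta$, $D_{\phi_s^\eta}$ and $\langle\phi_s^\eta,\phi_t^\eta\rangle$.

The kernel $\int w_s(\phi_s^\eta)^{\otimes k}ds$ is the convolution of $K_kw$ with $\eta^{-k}1_{[0,\eta]^k}$. These convolutions are contractions of $L^2(\mathbb R^k)$ that converge strongly to the identity. We may therefore let $\eta\downarrow0$, using (2.1) and (2.3). In the double integrals, (2.5) provides the domination. ∎

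**Proof of Theorem 3.** Suppose first that $f$ is smooth and all its derivatives have polynomial growth. By (2.1), $\|x_t-x_s\|_{L^p}\le C|t-s|^H$ on $[0,b]$. Taylor's formula gives, in $L^2(\Omega)$,
$$\int_a^bf'(x_s)\frac{x_{(s+\varepsilon)\wedge b}-x_s}\varepsilon\,ds=f(x_b)-\frac1\varepsilon\int_a^{a+\varepsilon}f(x_s)\,ds+O(\varepsilon^{2H-1})\longrightarrow f(x_b)-f(x_a).\tag{2.10}$$

By Lemma 4, $f'(x)$ is regular. Apply (2.7) on $[s,(s+\varepsilon)\wedge b]$ with $G=f'(x_s)$, and integrate in $s$. The left side of (2.10) becomes
$$\sum_{k,j}\binom kj\int_a^bv_u^k\Big(\frac1\varepsilon\int_{(u-\varepsilon)\vee a}^u\nabla_u^j[f'(x_s)]\,ds\Big)\delta Z_u^{k-j}.$$
For $u>a$, the inner average converges boundedly in $\mathbb D^\infty$ to $\nabla_u^j[f'(x_u)]$. The formula follows from (2.1).

For general $f$, mollify. The derivatives of order at most $q+1$ converge locally uniformly, with a common polynomial bound. The $\|\cdot\|_{k-j,2}$ norm of the $(k,j)$ integrand involves only derivatives of $f$ of order at most $k+1$. So each term converges, by (2.1) and dominated convergence. ∎

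Faà di Bruno's formula gives $\nabla_s^k[F(X_s)]=\sum_mF^{(m)}(X_s)V_s^{k,m}$. Taking $x=X$ therefore proves (A) and (1.2) for $F\in\mathcal S$.

## 3. Decay of characteristic functions

**Scaling.** Let $\Gamma_{s,\tau}$ act on random variables by replacing $B$ with $\tau^{-1/2}(B_{s+\tau\cdot}-B_s)$. It preserves joint laws and the norms $\|\cdot\|_{n,p}$. A change of variables gives
$$\Gamma_{s,\tau}Z_k(w)=\tau^{-H_k}Z_k\big(w((\cdot-s)/\tau)\big),\qquad\Gamma_{s,\tau}X_u=\tau^{-H}(X_{s+\tau u}-X_s).$$

On the $n$-th chaos, $\Gamma_{s,\tau}$ acts by the $n$-th tensor power of the unitary map $h\mapsto\tau^{-1/2}h((\cdot-s)/\tau)$. That map tends weakly to zero as $\tau\downarrow0$. Hence
$$\lim_{\tau\downarrow0}\mathbb E[\Psi\,\Gamma_{s,\tau}\Phi]=\mathbb E\Psi\,\mathbb E\Phi\qquad(\Phi,\Psi\in L^2(\Omega)).\tag{3.1}$$

**Shifts.** For $\psi\in C_c^\infty(\mathbb R)$ let
$$h_\psi(x)=\frac{\sin\pi\beta}{\pi b_0}\int_{-\infty}^x(x-y)^{-\beta}\psi'(y)\,dy.$$
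This is a multiple of the fractional derivative of $\psi$ of order $\beta$. Its Fourier transform is a nonzero constant times $(i\xi)^\beta\hat\psi(\xi)$, so $h_\psi\in\mathfrak H$. It vanishes to the left of $\operatorname{supp}\psi$, and the beta integral gives $\int\phi_sh_\psi=\psi(s)$.

Let $T_h$ be the Cameron–Martin shift, so that $T_hI_1(g)=I_1(g)+\langle g,h\rangle$. Then
$$D_{h_\psi}Z_k(w)=kZ_{k-1}(w\psi),\qquad T_{zh_\psi}Z_k(w)=\sum_{j=0}^k\binom kjz^jZ_{k-j}(w\psi^j).\tag{3.2}$$

We use two standard results.

* **Carbery–Wright inequality** [13]. If $Q\neq0$ is a polynomial of degree at most $d$ in Gaussian variables, then $\mathbb P(|Q|\le\varepsilon\|Q\|_{L^2})\le C_d\,\varepsilon^{1/d}$. The constant does not depend on the dimension, so the bound holds on the sum of the chaoses of order at most $d$.
* **Integration by parts** [14, Proposition 2.1.4]. Suppose that $U$ ranges over a bounded subset of $(\mathbb D^\infty)^n$, and that its Malliavin determinant has uniformly bounded negative moments of every order. Then for every $N$,
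$$|\mathbb E[e^{i\zeta\cdot U}G]|\le C_N\|G\|_{N,2}(1+|\zeta|)^{-N}.$$

**Lemma 6.** *For every $N$, uniformly for $G$ in a bounded subset of $\mathbb D^\infty$,*
$$|\mathbb E[e^{i\lambda X_s}G]|\le C_N(1+|\lambda||s|^H)^{-N}\qquad(s\in\mathbb R),\tag{3.3}$$
$$|\mathbb E[e^{i\lambda X_s+i\mu(X_t-X_s)}G]|\le C_N(1+|\lambda|s^H)^{-N}(1+|\mu|(t-s)^H)^{-N}\qquad(0<s<t).\tag{3.4}$$

*Proof.* We first show that $\Theta=\|1_{[0,1]}DX_1\|_{\mathfrak H}$ has all negative moments. For $q=1$ it is a positive constant, so let $q\ge2$.

Fix $n$. For $1\le j\le n$ choose a nonzero, nonnegative $\psi_j\in C_c^\infty(\frac{j-1}n,\frac jn)$, and put $Q_j=Z_{q-1}(\psi_j)$. The function $h_{\psi_j}$ vanishes on $(-\infty,0)$, and $DX_1$ vanishes on $(1,\infty)$. So (3.2) gives $cq|Q_j|\le\|h_{\psi_j}\|\,\Theta$.

Let $\mathcal F_t$ be generated by the increments of $B$ before time $t$. Then $Q_j$ is $\mathcal F_{j/n}$-measurable. Conditionally on $\mathcal F_{(j-1)/n}$, it is a sum of multiple integrals of order at most $q-1$ in the later increments. Its top kernel is the restriction of $K_{q-1}\psi_j$ to $(\frac{j-1}n,\infty)^{q-1}$, which is deterministic and nonzero. Its conditional $L^2$-norm is therefore bounded below by a positive constant.

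Applying the Carbery–Wright inequality conditionally for $j=n,\dots,1$ gives $\mathbb P(\Theta\le\varepsilon)\le C_n\varepsilon^{n/(q-1)}$. Since $n$ is arbitrary, $\Theta$ has all negative moments. Scaling and integration by parts now give (3.3).

For (3.4), set
$$U_1=s^{-H}X_s,\qquad U_2=(t-s)^{-H}(X_t-X_s).\tag{3.5}$$
These variables are bounded in $\mathbb D^\infty$. Since $DU_1$ vanishes on $(s,\infty)$, their Malliavin determinant satisfies
$$\|DU_1\|^2\operatorname{dist}(DU_2,\mathbb R\,DU_1)^2\ge\|1_{[0,s]}DU_1\|^2\,\|1_{[s,t]}DU_2\|^2.$$
By scaling, each factor on the right has the law of $\Theta^2$. The Cauchy–Schwarz inequality gives uniform negative moments, and integration by parts gives (3.4). ∎

For $s>0$ and $G\in\mathbb D^\infty$ define
$$p_s[G](x)=\frac1{2\pi}\int e^{-i\lambda x}\,\mathbb E[e^{i\lambda X_s}G]\,d\lambda.$$
By (3.3), this function is continuous and bounded by $Cs^{-H}$, and $\mathbb E[g(X_s)G]=\int g\,p_s[G]$. Apply this with the weight $|P(X_s)G|^2$. We obtain, uniformly for $G$ in a bounded subset of $\mathbb D^\infty$,
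$$\mathbb E|g(X_s)G|^2\le Cs^{-H}\|g\|^2_{W^0_M}\qquad(0<s\le b).\tag{3.6}$$
In particular $F(X)\in L^2([a,b]\times\Omega)$ for every $F\in W^0_{\rm pol}$.

We will repeatedly use the elementary bound
$$\int_0^br^{\theta-1}(1+|\lambda|r^H)^{-N}dr\le C\langle\lambda\rangle^{-\theta/H}\qquad(\theta>0,\ N>\theta/H).\tag{3.7}$$

## 4. Proof of Theorem 1 (A) and (B)

### 4.1 The forward integral

We prove that
$$\sup_{0<\varepsilon<b-a}\|\mathcal I_\varepsilon(F)\|_{L^2(\Omega)}\le C\|F\|_{W_M^0}.\tag{4.1}$$
By (3.6), it suffices to treat $F=PF_0$ with $F_0\in\mathcal S$.

Put $\psi_s=\varepsilon^{-1}1_{[s,(s+\varepsilon)\wedge b]}$. Fourier inversion gives
$$\mathbb E\,\mathcal I_\varepsilon(F)^2\le C\iint|\hat F_0(\lambda)\hat F_0(\mu)|\iint_{a<s<t<b}\big|\mathbb E[\Phi\,Z_q(\psi_s)Z_q(\psi_t)]\big|\,ds\,dt\,d\lambda\,d\mu,\tag{4.2}$$
where
$$\Phi=e^{i\lambda X_s+i\mu X_t}P(X_s)P(X_t)=e^{i\zeta\cdot U}P(X_s)P(X_t).$$
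Here $U$ is given by (3.5), $r=t-s$, and $\zeta=((\lambda+\mu)s^H,\mu r^H)$. Put $r_0=\min(r,s)$.

Let $u'\ge t$ and $u\in\mathbb R$. Then (2.2) and (2.4) give
$$\|\nabla_u^k\nabla_{u'}^jU_l\|_{n,p}\le Cr_0^{-k\alpha/2}r^{-j\alpha/2}\qquad(l=1,2).\tag{4.3}$$
Indeed, $H_{q-k-j}=H+(k+j)\alpha/2$, so for $U_2$ they give the bound $Cr^{-(k+j)\alpha/2}$. For $U_1$, first use $|u'-y|^{-j\alpha}\le r^{-j\alpha/2}|u'-y|^{-j\alpha/2}$ for $y\in[0,s]$. This gives the bound $Cs^{-k\alpha/2}r^{-j\alpha/2}$.

For $u,u'\in[a,b]$, the derivatives of $P(X_s)P(X_t)$ are bounded in $\mathbb D^\infty$, so they also satisfy (4.3). By the Leibniz and chain rules,
$$\nabla_u^j\nabla_{u'}^j\Phi=(1+|\zeta|)^{2j}(r_0r)^{-j\alpha/2}e^{i\zeta\cdot U}G,$$
where $G$ stays in a bounded subset of $\mathbb D^\infty$.

Now apply (2.9), (2.5) and (3.4). Since $r^{-(q-j)\alpha}\le(r_0r)^{-(q-j)\alpha/2}$ and $q\alpha/2=1-H$, we get
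$$\big|\mathbb E[\Phi\,Z_q(\psi_s)Z_q(\psi_t)]\big|\le C_N(r_0r)^{H-1}(1+|\lambda+\mu|s^H)^{-N}(1+|\mu|r^H)^{-N}.$$
Moreover $(r_0r)^{H-1}\le r^{2H-2}+(sr)^{H-1}$. By (3.7), the inner double integral in (4.2) is at most
$$C\langle\lambda+\mu\rangle^{-1/H}+C\langle\lambda+\mu\rangle^{-1}\langle\mu\rangle^{-1}.$$
The first kernel is bounded on $L^2(\mathbb R)$ by Young's inequality, since $1/H>1$. The second is Hilbert–Schmidt. This proves (4.1).

By Cauchy–Schwarz, the map $F\mapsto f(X_b)-f(X_a)=\int_{X_a}^{X_b}F$ is also continuous from $W^0_M$ to $L^2(\Omega)$. Statement (A) holds on the dense subspace $\mathcal S$, so by (4.1) it holds on $W_M^0$. ∎

### 4.2 The Skorokhod integrals

**Lemma 7.** *Let $0\le\gamma<1$ and $\rho=\frac{1-\gamma}{2H}$. Let $G_{s,t}$ be a continuous family that is bounded in $\mathbb D^\infty$. Then for $g_1,g_2\in\mathcal S$,*
$$\iint_{0<s<t<b}\frac{|\mathbb E[g_1(X_s)g_2(X_t)G_{s,t}]|}{(t-s)^\gamma}\,ds\,dt\le C\|g_1\|_{W^{-\rho}}\|g_2\|_{W^{-\rho}}.$$

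*Proof.* By Fourier inversion, (3.4) and (3.7), the left side is at most
$$C\iint|\hat g_1(\lambda)\hat g_2(\mu)|\,\langle\lambda+\mu\rangle^{-1/H}\langle\mu\rangle^{-2\rho}\,d\lambda\,d\mu.$$
Treat the cases $|\lambda|\le2|\mu|$ and $|\lambda|>2|\mu|$ separately, using $0<\rho\le\frac1{2H}$. This gives
$$\frac{\langle\lambda\rangle^\rho}{\langle\mu\rangle^{\rho}}\langle\lambda+\mu\rangle^{-1/H}\le C\langle\lambda+\mu\rangle^{-1/H}+C\langle\lambda\rangle^{-1/(2H)}\langle\mu\rangle^{-1/(2H)}.$$
Both kernels on the right are bounded on $L^2(\mathbb R)$, because $H<1$. ∎

**Proposition 8.** *Let $V$ be a regular process and $0\le k\le q$. Then for $g\in\mathcal S$,*
$$\Big\|\int_a^bg(X_s)V_s\,\delta Z_s^k\Big\|_{L^2(\Omega)}\le C\|g\|_{W_M^{k-1/(2H)}}.\tag{4.4}$$
*If $k\ge1$ and $g\in W_M^{k-1/(2H)}$, then $g(X)V$ is Skorokhod integrable and (4.4) holds. For $k=0$, the continuous extension of the integral to $W_M^{-1/(2H)}$ agrees with the Lebesgue integral on $W^0_M$.*

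*Proof.* Replacing $V$ by $P(X)V$, we may assume $M=0$. Apply (2.8) to $v=g(X)V$. By symmetry and the chain rule, its $j$-th term is a finite sum of integrals
$$\iint_{a<s<t<b}(t-s)^{-(k-j)\alpha}\,\mathbb E[g^{(m)}(X_s)g^{(n)}(X_t)G_{s,t}]\,ds\,dt,\qquad m,n\le j,$$
with $G_{s,t}$ as in Lemma 7. That lemma bounds each of them by $C\|g\|_{W^r}^2$, where
$$r=j-\frac{1-(k-j)\alpha}{2H}\le k-\frac1{2H}.$$
The last inequality holds because $\alpha<2H$. This proves (4.4).

If $g_n\to g$ in $W^0$, then $g_n(X)V\to g(X)V$ in $L^2([a,b]\times\Omega)$ by (3.6). This gives the claim for $k=0$. For $k\ge1$ we have $k-\frac1{2H}>0$, and the claim follows from (1.1), (4.4) and the closedness of $\delta^k$. ∎

For $m\le k$, the map $F\mapsto F^{(m)}$ is continuous from $W_M^\sigma$ to $W_M^{q-k-1/(2H)}$. By Proposition 8, each term of (1.2) therefore exists and depends continuously on $F\in W_M^\sigma$. Since (1.2) holds on $\mathcal S$, statement (B) follows. ∎

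## 5. Two positivity lemmas

The next two lemmas will show that the operator constructed in Section 6 is elliptic.

**Lemma 9.** *The constant $\kappa=\int_{\mathbb R}\mathbb Ee^{iX_u}\,du$ is real and strictly positive.*

*Proof.* The first step is the classical argument that zero asymptotic variance forces a coboundary.

The function $\varphi(u)=\mathbb Ee^{iX_u}$ decays rapidly by (3.3). Put $O_t=\int_0^te^{iX_u}du$. By stationarity of increments,
$$\mathbb E|O_t|^2=\int_{-t}^t(t-|u|)\varphi(u)\,du,$$
and this differs from $\kappa t$ by a bounded quantity. Hence $\kappa$ is real and $\kappa\ge0$.

Suppose $\kappa=0$. Then $O_t$ is bounded in $L^2$. By (3.3), $\mathbb E[O_tG]$ converges as $t\to\infty$ for each $G\in\mathbb D^\infty$. So $O_t$ converges weakly in $L^2$ to a variable $\Xi$, which is measurable with respect to $(X_u)_{u\ge0}$.

Write $\vartheta_t=\Gamma_{t,1}$. Letting $r\to\infty$ in $O_{t+r}=O_t+e^{iX_t}\vartheta_tO_r$ gives
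$$\Xi=O_t+e^{iX_t}\vartheta_t\Xi.\tag{5.1}$$
Apply $\vartheta_{-t}$ and rearrange:
$$\Xi=e^{iX_{-t}}\vartheta_{-t}\Xi-\int_{-t}^0e^{iX_u}\,du.$$

The first term on the right tends weakly to zero as $t\to\infty$. To see this, let $G,G'\in\mathbb D^\infty$. The family $G\,\vartheta_{-t}G'$ is bounded in $\mathbb D^\infty$, so $\mathbb E[e^{iX_{-t}}G\,\vartheta_{-t}G']\to0$ by (3.3). Now approximate $\Xi$ by $G'$ in $L^2$. It follows that $\Xi$ is also measurable with respect to $(X_u)_{u\le0}$.

By (3.2), $T_{h_\psi}$ fixes $(X_u)_{u\ge0}$ when $\operatorname{supp}\psi\subset(-\infty,0)$. It fixes $(X_u)_{u\le0}$ when $\operatorname{supp}\psi\subset(0,\infty)$. Therefore $T_{h_\psi}\Xi=\Xi$ for all $\psi\in C_c^\infty(\mathbb R\setminus\{0\})$.

These directions $h_\psi$ are dense in $\mathfrak H$. Indeed, suppose $g\in\mathfrak H$ is orthogonal to all of them. Then the distribution with Fourier transform $\overline{(i\xi)^\beta}\,\hat g(\xi)$ is supported at $0$, so this transform is a polynomial. Since $\hat g\in L^2$ and $\beta<\frac12$, the polynomial is zero.

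The Cameron–Martin formula now gives $\mathbb E[\Xi\,e^{I_1(h)-\|h\|^2/2}]=\mathbb E\Xi$ for a dense set of $h$. Hence $\Xi$ is a constant, and (5.1) becomes $O_t=\Xi\,(1-e^{iX_t})$. But as $t\downarrow0$ we have $\|O_t\|_{L^2}\sim t$ and $\|1-e^{iX_t}\|_{L^2}\sim t^H$. Since $H<1$, this is a contradiction. ∎

**Lemma 10.** *For every $s>0$ and every $x\in\mathbb R$, we have $p_s[Y_s^{2q}](x)>0$.*

*Proof.* By scaling we may take $s=1$. We have $Y_1\ne0$ almost surely: it is a positive constant if $q=1$, and the Carbery–Wright inequality applies otherwise.

*Step 1. There is a nonzero $h\in\mathfrak H$ such that, with positive probability, some $z\in\mathbb R$ satisfies $T_{zh}X_1=x$ and $T_{zh}Y_1\ne0$.* Here both expressions are regarded as polynomials in $z$.

Fix a nonzero, nonnegative $\psi\in C_c^\infty(0,1)$. For $0\le j<n$ let $\psi_j(u)=\psi(2nu-j)$. These functions have disjoint supports in $[0,\frac12]$. Put
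$$\varepsilon_n=n^{H_{q-1}-1}\le1,\qquad L_n=cq\,\varepsilon_n\sum_j|Z_{q-1}(\psi_j)|.$$
By scaling, $\mathbb EL_n=2d_0>0$ does not depend on $n$, and $\|L_n\|_{L^2}\le C$. The Paley–Zygmund inequality gives $\mathbb P(L_n\ge d_0)\ge p_0>0$ for all $n$.

For $e\in\{\pm1\}^n$ let $h_e=\varepsilon_n\sum_je_jh_{\psi_j}$. By (3.2),
$$T_{zh_e}X_1=X_1+z\,cq\,\varepsilon_n\sum_je_jZ_{q-1}(\psi_j)+R_e(z),\qquad T_{zh_e}Y_1=Y_1+\tilde R_e(z).$$
The remainders vanish if $q=1$. Otherwise they are finite sums of terms
$$(z\varepsilon_n)^k\sum_je_j^kZ_l(w_j),\qquad k\ge1,\quad l\le q-2.$$
Each $w_j$ is supported in an interval of length $1/(2n)$. The $w_j$ are uniformly bounded, because the weight $(1-u)^{-\alpha}$ in $Y_1$ is bounded on $[0,\frac12]$. So (1.1) gives, for each $z_0$,
$$\Big\|\max_e\sup_{|z|\le z_0}\big(|R_e(z)|+|\tilde R_e(z)|\big)\Big\|_{L^2}\le C_{z_0}\,\varepsilon_nn^{1-H_{q-2}}=C_{z_0}n^{-\alpha/2}.$$

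Choose $r_1>0$ and $\eta\in(0,1)$ such that $\mathbb P(|X_1-x|\le r_1,\ |Y_1|\ge\eta)>1-p_0/2$. Put $z_0=(r_1+1)/d_0$. For large $n$, the following hold simultaneously with positive probability:

- $L_n\ge d_0$, $|X_1-x|\le r_1$ and $|Y_1|\ge\eta$;
- all the remainders have absolute value less than $\eta$ on $[-z_0,z_0]$.

On this event take $e_j=\operatorname{sgn}Z_{q-1}(\psi_j)$. Then $T_{zh_e}X_1-x$ changes sign on $[-z_0,z_0]$, while $T_{zh_e}Y_1$ does not vanish there. There are finitely many $e$, so one deterministic choice works with positive probability.

*Step 2.* Let $\xi=I_1(h)/\|h\|^2$, and let $\varrho$ be its Gaussian density. Write $X_1=Q_1(\xi)$ and $Y_1=Q_2(\xi)$, where $Q_1,Q_2$ are polynomials whose random coefficients are independent of $\xi$. The shift $T_{zh}$ replaces $\xi$ by $\xi+z$ and fixes these coefficients.

By Step 1, with positive probability there is $y_0$ with $Q_1(y_0)=x$ and $Q_2(y_0)\ne0$. Since $Q_1$ is locally Lipschitz, the set $\{|Q_1-x|<\varepsilon\}$ then contains an interval around $y_0$ of length proportional to $\varepsilon$. Continuity of $p_1[Y_1^{2q}]$ and Fatou's lemma give
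$$p_1[Y_1^{2q}](x)\ge\mathbb E\,\liminf_{\varepsilon\downarrow0}\frac1{2\varepsilon}\int_{|Q_1(y)-x|<\varepsilon}Q_2(y)^{2q}\varrho(y)\,dy>0.\qquad∎$$

## 6. Proof of Theorem 1 (C)

We recall the facts we need about pseudodifferential operators [15, §18.1]. The class $S^d$ consists of smooth functions $A$ on $\mathbb R^2$ such that $|\partial_x^j\partial_\mu^lA(x,\mu)|\le C_{j,l}\langle\mu\rangle^{d-l}$ for all $j,l$. The operator
$$\operatorname{Op}(A)g(x)=\frac1{2\pi}\int e^{i\mu x}A(x,\mu)\hat g(\mu)\,d\mu$$
preserves $\mathcal S$ and is bounded from $W^{r+d}$ to $W^r$ for every $r$. The composition $\operatorname{Op}(A)\operatorname{Op}(E)$ has a symbol with asymptotic expansion $\sum_l\frac{(-i)^l}{l!}\partial_\mu^lA\,\partial_x^lE$. Any series of symbols whose orders decrease to $-\infty$ has an asymptotic sum.

Let $F=PF_0$ with $F_0\in L^2(\mathbb R)$. Assume that $\Delta=\int_a^bF(X_s)\,\delta Z_s^q$ exists. Constants may now depend on $F$.

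**Step 1: testing against occupation integrals.** Fix $a_1\in(a,b)$ and a compact interval $J\subset(a_1,b)$ of positive length. For $g\in\mathcal S$ put
$$\Lambda(g)=\int_Jg(X_t)Y_t^q\,dt.$$
Proposition 8 with $k=0$ gives
$$|\mathbb E[\Delta\,\Lambda(g)]|\le C\|g\|_{W^{-1/(2H)}}.\tag{6.1}$$

By the Leibniz and chain rules,
$$P(X_s)\,\nabla_s^q[g(X_t)Y_t^q]=\sum_{m=0}^qg^{(m)}(X_t)\,G^m_{s,t}.$$
The maps $(s,t)\mapsto G^m_{s,t}\in\mathbb D^\infty$ are continuous and do not depend on $g$. The top coefficient is $G^q_{s,t}=P(X_s)(\nabla_sX_t)^qY_t^q$, so
$$G^q_{s,s}=P(X_s)Y_s^{2q}.$$
Duality and (2.6) give
$$\mathbb E[\Delta\,\Lambda(g)]=\sum_{m=0}^q\int_J\int_a^b\mathbb E[F_0(X_s)g^{(m)}(X_t)G_{s,t}^m]\,ds\,dt.\tag{6.2}$$

For $s\le a_1$, the difference $t-s$ is bounded below. Fourier inversion, (3.4) and Cauchy–Schwarz then bound the integrand by
$$C_N\iint\frac{|\hat F_0(\lambda)\hat g(\mu)|}{\langle\mu\rangle^{N}(1+|\lambda+\mu|s^H)^{N}}\,d\lambda\,d\mu\le Cs^{-H/2}\|F_0\|_{L^2}\|g\|_{W^{-1/(2H)}}.$$
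This is first obtained for $F_0\in\mathcal S$, and it extends to $F_0\in L^2$ by (3.6). So the part $s\le a_1$ of (6.2) satisfies a bound of the form (6.1).

In the part $s\ge a_1$, expand $g^{(m)}(X_t)$ by Fourier inversion and write $e^{i\mu X_t}=e^{i\mu X_s}e^{i\mu(X_t-X_s)}$. This part equals $\int F_0\operatorname{Op}(A)g$, where
$$A(x,\mu)=\sum_{m=0}^q(i\mu)^mA_m(x,\mu),\qquad A_m(x,\mu)=\int_J\int_{a_1}^bp_s\big[e^{i\mu(X_t-X_s)}G^m_{s,t}\big](x)\,ds\,dt.$$
Fubini's theorem applies by (3.6). We conclude that
$$\Big|\int F_0\operatorname{Op}(A)g\Big|\le C\|g\|_{W^{-1/(2H)}}\qquad(g\in\mathcal S).\tag{6.3}$$

**Step 2: $A\in S^d$ with $d=q-1/H$.** For $s,t\in[a_1,b]$ and $G$ in a bounded subset of $\mathbb D^\infty$,
$$|\mathbb E[e^{i\lambda X_s+i\mu(X_t-X_s)}G]|\le C_N\langle\lambda\rangle^{-N}(1+|\mu||t-s|^H)^{-N}.\tag{6.4}$$
For $s<t$ this is (3.4), since $a_1>0$. For $t<s$, write the phase as $\lambda X_t+(\lambda-\mu)(X_s-X_t)$. Then apply (3.4) and the inequality $1+|\mu|r^H\le C\langle\lambda\rangle(1+|\lambda-\mu|r^H)$, valid for $0\le r\le b$.

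By the definition of $p_s$,
$$A_m(x,\mu)=\frac1{2\pi}\int_J\int_{a_1}^b\int_{\mathbb R}e^{-i\lambda x}\,\mathbb E\big[e^{i\lambda X_s+i\mu(X_t-X_s)}G_{s,t}^m\big]\,d\lambda\,ds\,dt.\tag{6.5}$$
Each $x$-derivative produces a factor $-i\lambda$, and each $\mu$-derivative produces a factor $i(X_t-X_s)$. The variables $|t-s|^{-H}(X_t-X_s)$ are bounded in $\mathbb D^\infty$. So (6.4) and (3.7) give
$$|\partial_x^j\partial_\mu^lA_m(x,\mu)|\le C\int_0^br^{lH}(1+|\mu|r^H)^{-N}dr\le C\langle\mu\rangle^{-l-1/H}.$$
Thus $A_m\in S^{-1/H}$. It follows that $A\in S^d$ and $A-(i\mu)^qA_q\in S^{d-1}$.

**Step 3: ellipticity.** Let $\mu\to\pm\infty$ and put $\tau=|\mu|^{-1/H}$. Substituting $t=s+\tau u$ in (6.5) gives
$$|\mu|^{1/H}A_q(x,\mu)=\frac1{2\pi}\int_{\mathbb R}\int_{a_1}^b\int_{\mathbb R}1_J(s+\tau u)\,e^{-i\lambda x}\,\mathbb E\big[e^{i\lambda X_s}G^q_{s,s+\tau u}\,\Gamma_{s,\tau}e^{\pm iX_u}\big]\,d\lambda\,ds\,du.$$
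By (6.4), the integrand is dominated by $C_N\langle\lambda\rangle^{-N}(1+|u|^H)^{-N}$. By continuity of $G^q$ and (3.1), the expectation tends to
$$\mathbb E[e^{i\lambda X_s}G^q_{s,s}]\;\mathbb Ee^{\pm iX_u}.$$
The variable $x$ enters only through the factor $e^{-i\lambda x}$. So dominated convergence gives, uniformly in $x$,
$$\lim_{|\mu|\to\infty}|\mu|^{1/H}A_q(x,\mu)=\kappa\,P(x)\int_Jp_s[Y_s^{2q}](x)\,ds.$$
The limit is continuous in $x$, and it is strictly positive by Lemmas 9 and 10. Hence, for every compact $Q\subset\mathbb R$, there is $c_Q>0$ such that
$$|A(x,\mu)|\ge c_Q|\mu|^d\qquad\text{for all }x\in Q\text{ and all large }|\mu|.\tag{6.6}$$

**Step 4: elliptic regularity.** Let $\chi\in C_c^\infty(\mathbb R)$. By (6.6) we can choose symbols $E_j\in S^{-d-j}$, with $x$-support in $\operatorname{supp}\chi$, such that for large $|\mu|$
$$E_0=\frac\chi A,\qquad E_j=-\frac1A\sum_{l=1}^j\frac{(-i)^l}{l!}\,\partial_\mu^lA\;\partial_x^lE_{j-l}.$$
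Let $E\in S^{-d}$ be an asymptotic sum of the $E_j$. The composition formula gives $\operatorname{Op}(A)\operatorname{Op}(E)=\chi+\mathcal R$, where $\mathcal R$ maps every $W^r$ boundedly into $L^2$.

Apply (6.3) to $\operatorname{Op}(E)g$. For all $g\in\mathcal S$,
$$\Big|\int\chi F_0\,g\Big|\le C\|\operatorname{Op}(E)g\|_{W^{-1/(2H)}}+\|F_0\|_{L^2}\|\mathcal Rg\|_{L^2}\le C\|g\|_{W^{-d-1/(2H)}}.$$
Since $d+\frac1{2H}=\sigma$, duality gives $\chi F_0\in W^\sigma$. As $\chi$ is arbitrary, $F=PF_0\in W^\sigma_{\rm loc}$. This completes the proof of Theorem 1. ∎

## References

1. B. Arras, *From forward integrals to Wick–Itô integrals: the fractional Brownian motion and the Rosenblatt process cases*, arXiv:1701.00129.
2. B. Arras, *A white noise approach to stochastic integration with respect to the Rosenblatt process*, Potential Anal. 43 (2015); arXiv:1308.1835.
3. C. A. Tudor, *Analysis of the Rosenblatt process*, ESAIM Probab. Stat. 12 (2008).
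4. P. Čoupek, T. E. Duncan, B. Pasik-Duncan, *A stochastic calculus for Rosenblatt processes*, Stochastic Process. Appl. 150 (2022); arXiv:1908.00296.
5. P. Čoupek, P. Kříž, M. Svoboda, paper on the $1/H$-variation of the divergence integral with respect to a Hermite process (2025), as cited in [6].
6. A. Lechiheb, *Pathwise solutions of the stochastic Burgers equation driven by a multiplicative Hermite noise*, arXiv:2602.14617.
7. L. Coutin, D. Nualart, C. A. Tudor, *Tanaka formula for the fractional Brownian motion*, Stochastic Process. Appl. 94 (2001).
8. Z. Chen, L. Leskelä, L. Viitasaari, *Pathwise Stieltjes integrals of discontinuously evaluated stochastic processes*, Stochastic Process. Appl. 129 (2019).
9. T. Matsuda, N. Perkowski, *An extension of the stochastic sewing lemma and applications to fractional stochastic calculus*, Forum Math. Sigma 12 (2024).
10. L. Loosveldt, Y. Nachit, I. Nourdin, C. Tudor, *Absolute continuity of finite-dimensional distributions of Hermite processes via Malliavin calculus*, arXiv:2509.21169.
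11. L. Loosveldt, Y. Nachit, I. Nourdin, C. Tudor, *Malliavin smoothness of the Rosenblatt process*, arXiv:2511.10299.
12. E. Moldavskaya, *Malliavin smoothness of Hermite processes of arbitrary order and their Wiener integrals*, arXiv:2609.13320.
13. A. Carbery, J. Wright, *Distributional and $L^q$ norm inequalities for polynomials over convex bodies in $\mathbb R^n$*, Math. Res. Lett. 8 (2001).
14. D. Nualart, *The Malliavin Calculus and Related Topics*, 2nd ed., Springer, 2006.
15. L. Hörmander, *The Analysis of Linear Partial Differential Operators III*, Springer, 1985.
16. S. M. Berman, *Local times and sample function properties of stationary Gaussian processes*, Trans. Amer. Math. Soc. 137 (1969).
17. N. Bouleau, M. Yor, *Sur la variation quadratique des temps locaux de certaines semimartingales*, C. R. Acad. Sci. Paris 292 (1981).
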